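\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NS}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lap}{(-\Delta)^\gamma}
\newcommand{\hlap}{(-\Delta)^{\gamma/2}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}

\title[Non-uniqueness of Leray-Hopf solutions without gluing]{Non-uniqueness of Leray-Hopf solutions for the fractional Navier-Stokes equations: a proof without gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

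\begin{abstract}
We give a short proof of De Rosa's theorem: for $0<\gamma<\beta<1/3$, the Navier-Stokes equations on $\T^3$ with diffusion $\lap$ have infinitely many Leray-Hopf solutions with a common initial datum, which on an initial time interval are $C^\beta$ in space and time and have strictly decreasing total energy. The gluing of exact solutions, or the Newton iteration used in its place in later work, is replaced by one damped linear transport equation, solved once on the whole time interval. Every error appears explicitly as a divergence, so no stationary phase lemma is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\T^3=(\R/2\pi\Z)^3$, with its measure normalized to have mass one.\footnote{Any other period is reduced to this one by scaling.} For $0<\gamma<1/3$ we study the problem
\begin{equation}\label{e:NS}
\left\{\begin{array}{l}
\partial_t v+\Div(v\otimes v)+\nabla p+\lap v=0\\
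\Div v=0\\
v(\cdot,0)=v^{in},
\end{array}\right.
\end{equation}
where $\lap$ is the Fourier multiplier $|k|^{2\gamma}$. A weak solution is a divergence-free field $v\in L^\infty(\R^+,L^2)\cap L^2(\R^+,H^\gamma)$ such that
\[
\int_0^\infty\!\!\int_{\T^3}\big[v\cdot(\partial_t\varphi-\lap\varphi)+v\otimes v:\nabla\varphi\big]\,dx\,dt=-\int_{\T^3}v^{in}\cdot\varphi(\cdot,0)\,dx
\]
for all divergence-free $\varphi\in C_c^\infty(\T^3\times\R,\R^3)$. It is a \emph{Leray-Hopf solution} if its total energy
\[
e_{tot}(t):=\frac12\int_{\T^3}|v|^2(x,t)\,dx+\int_0^t\!\!\int_{\T^3}|\hlap v|^2\,dx\,ds
\]
is non-increasing on $[0,\infty)$. Leray's classical argument gives the following existence result; see \cite[Theorem 1.1]{CDLDR} and the discussion after it.

\begin{theorem}\label{t:leray}
Let $v^{in}\in L^2(\T^3)$ have zero divergence and zero mean. Then there are a weak solution of \eqref{e:NS} and a set $\mathcal G\subset[0,\infty)$ of full measure, containing $0$, such that $e_{tot}(t)\le e_{tot}(s)$ whenever $s\in\mathcal G$ and $t>s$.
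\end{theorem}

The exceptional times can be removed by changing the solution on a null set, as we recall in Section \ref{s:reduction}. Colombo, De Lellis and De Rosa \cite{CDLDR} showed that uniqueness fails for $\gamma<1/5$, and De Rosa \cite{DR} reached $\gamma<1/3$. Our purpose is to give a simpler proof of the latter result.

\begin{theorem}[De Rosa]\label{t:main}
Let $0<\gamma<\beta<1/3$. There are a divergence-free $v^{in}\in C^\beta(\T^3)$, a time $T>0$ and infinitely many Leray-Hopf solutions $v$ of \eqref{e:NS} on $\T^3\times[0,\infty)$ such that
\begin{itemize}
\item[(a)] $v\in C^\beta(\T^3\times[0,T])$;
\item[(b)] $e_{tot}$ is strictly decreasing on $[0,T]$.
\end{itemize}
\end{theorem}

The proof in \cite{DR} uses the convex integration method of De Lellis and Sz\'ekelyhidi \cite{DLSz}, in the form developed for Onsager's conjecture by Isett \cite{Is} and by Buckmaster, De Lellis, Sz\'ekelyhidi and Vicol \cite{BDLSV}. The stress $R$ of an approximate solution $v$ is cancelled with the Mikado flows of Daneri and Sz\'ekelyhidi \cite{DaSz}, transported by $v$. These have to be restarted after a short time $\tau$, and consecutive generations must not meet. Hence the stress must first be moved into separated regions of space-time. Isett does this by gluing exact solutions. For \eqref{e:NS}, gluing requires a local existence theory, estimates for non-local advection-diffusion equations, and stability estimates for the exact solutions and their vector potentials. See \cite{Go,BHP} for further results on these equations.

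Giri and Radu \cite{GR}, building on the temporal correctors of Cheskidov and Luo \cite{CL}, replaced exact solutions by solutions of the linearized Euler equations with a force oscillating in time. These solutions are cut off in time, which creates a new stress. The step is therefore repeated, a number of times that diverges as $\beta\to1/3$, and bounds on the pressure and on the material derivative of the stress are carried through the induction. This Newton iteration is combined with a prescribed energy in \cite{DLY} and with Mikado flows in \cite{MQ}.

Our argument is closest to \cite{GR}, from which we take the idea of a linear corrector $u$ whose square is left as an error. The new point is that damping makes both the cut-offs of $u$ and the repetition unnecessary. We take $u=\PP\Div z$, where $\PP$ is the Leray projector and the tensor $z$ solves, on the whole time interval, an equation of the form
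\begin{equation}\label{e:idea}
(\partial_t+v\cdot\nabla)z+B_vz+\tau^{-1}\eta^2z=-R .
\end{equation}
The first two terms are the linearized Euler operator acting on potentials, and $B_v$ is an operator of order zero and size $\|\nabla v\|\ll\tau^{-1}$. The function $\eta$ is supported where we want to put the Mikado flows, and $\eta^2$ has time average one. The damping dominates $B_v$, so $z$ has size $\tau\|R\|$ for all time. Up to small errors, the stress of $v+u$ is the damping term $-\tau^{-1}\eta^2z$. It has the desired support, and \eqref{e:idea} itself bounds its material derivative.

Two further choices shorten the proof. First, the algebraic identities behind \eqref{e:idea} also put the transport, Nash and oscillation errors in divergence form, so there are no oscillatory integrals to estimate. Second, the iterates have compact Fourier support, as in \cite{BSV}, so the induction involves no higher derivatives and there is no mollification step.

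The remaining ingredients are known. The form of the Mikado perturbation, and the use of space-dependent time cut-offs to control the energy, come from \cite{BDLSV}. Treating the diffusion as an error goes back to \cite{BSV,CDLDR}, and non-uniqueness is deduced from prescribed energy profiles as in \cite{CDLDR,DR}. We prove everything we use, except Theorem \ref{t:leray}, which only serves to continue the solutions past time $T$, and the textbook facts about H\"older spaces in Appendix \ref{s:appendix}.

\section{Proof of Theorem \ref{t:main}}\label{s:reduction}

Theorem \ref{t:main} follows from a statement about solutions with prescribed kinetic energy, which will be proved in the remaining sections.

\begin{theorem}\label{t:energy}
Let $0<\gamma<\beta<1/3$ and $K>0$. There is $\delta_*>0$ with the following property. For any $T>0$, one can associate to every smooth $e:[0,T]\to[\delta_*,3\delta_*]$ with $|e'|\le K$ a distributional solution $v$ of the first two equations in \eqref{e:NS}, with zero mean, such that
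\[
\|v\|_{C^\beta(\T^3\times[0,T])}\le1,\qquad \int_{\T^3}|v|^2(x,t)\,dx=e(t)\quad\text{for all }t\in[0,T].
\]
Profiles with the same value $e(0)$ give solutions with the same value $v(\cdot,0)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:main}]
By \eqref{e:dissipation} there is $C_0=C_0(\beta,\gamma)$ such that $\int|\hlap f|^2\,dx\le C_0$ whenever $\|f\|_{C^\beta(\T^3)}\le1$. Apply Theorem \ref{t:energy} with $K=2C_0+2$ and $T=\delta_*/K$ to the profiles
\[
e(t)=2\delta_*-\kappa t,\qquad \kappa\in[K-1,K].
\]
The resulting solutions are distinct, belong to $C^\beta(\T^3\times[0,T])$ and have the same initial value $v^{in}$. For $0\le s<t\le T$ they satisfy
\[
e_{tot}(t)-e_{tot}(s)\le\Big(C_0-\frac\kappa2\Big)(t-s)\le-\frac{t-s}2 .
\]
Continue each of them by Theorem \ref{t:leray}, with datum $v(\cdot,T)$ at time $T$. This gives a weak solution on $[0,\infty)$ with $e_{tot}(t)\le e_{tot}(s)$ for all $s$ in a set $\mathcal G'\supset[0,T]$ of full measure and all $t>s$. If $t\notin\mathcal G'$, then $\|v(\cdot,s)\|_{L^2}$ has a limit as $s\downarrow t$ in $\mathcal G'$, because $e_{tot}$ is monotone on $\mathcal G'$ and its second term is continuous. Replace $v(\cdot,t)$ by a divergence-free field whose norm is this limit. After this change on a null set of times, $e_{tot}$ is non-increasing on all of $[0,\infty)$.
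\end{proof}

\section{Damped transport equations and the linearized operator}

For a function $f(x,t)$ and $0<\alpha<1$ we write $\|f\|_0=\sup|f|$ and $\|f\|_\alpha=\sup_t\|f(\cdot,t)\|_{C^\alpha(\T^3)}$. With $\alpha$ fixed, a function of frequency $\mu\ge1$ is measured by the norms
\[
\|f\|_{n,\mu}:=\sum_{|\theta|\le n}\mu^{-|\theta|}\|\partial^\theta f\|_\alpha,\qquad n=0,1,2,\dots,
\]
where $\partial^\theta$ are spatial derivatives. Our conventions are $(\nabla f)_{ij}=\partial_jf_i$, $(f\otimes g)_{ij}=f_ig_j$ and $(\Div Z)_i=\partial_jZ_{ij}$. The material derivative along $v$ is $D_v=\partial_t+v\cdot\nabla$.

\subsection{A transport estimate}

\begin{lemma}\label{l:transport}
There are $c,C>0$, depending only on $n$ and $\alpha$, such that the following holds. Let $v$ and $f$ be smooth on $\T^3\times[t_0,t_1]$, with $f(\cdot,t_0)=0$, and let $\tau>0$ satisfy $\tau\|\nabla v\|_{n,\mu}\le c$. Then
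\begin{equation}\label{e:damped}
\|f\|_{n,\mu}\le C\tau\|D_vf+\tau^{-1}f\|_{n,\mu}.
\end{equation}
If $t_1-t_0\le3\tau$, then also $\|f\|_{n,\mu}\le C\tau\|D_vf\|_{n,\mu}$.
\end{lemma}

\begin{proof}
Let $F=D_vf+\tau^{-1}f$, and let $X(s;x,t)$ be the trajectory of $v$ passing through $x$ at time $t$. Then
\[
f(x,t)=\int_{t_0}^te^{-(t-s)/\tau}F(X(s;x,t),s)\,ds .
\]
For small $c$ the Lipschitz constant of $X(s;\cdot,t)$ is at most $e^{(t-s)/(2\tau)}$. Hence $\|f\|_\alpha\le2\tau\|F\|_\alpha$. We apply this bound to $\partial^\theta f$ for $|\theta|\le n$. By the Leibniz rule,
\[
\|\partial^\theta(v\cdot\nabla f)-v\cdot\nabla\partial^\theta f\|_\alpha\le C\mu^{|\theta|}\|\nabla v\|_{n,\mu}\|f\|_{n,\mu}.
\]
Thus $\|f\|_{n,\mu}\le2\tau\|F\|_{n,\mu}+Cc\|f\|_{n,\mu}$, which gives \eqref{e:damped} if $c$ is small. For the last claim, apply \eqref{e:damped} to $e^{-(t-t_0)/\tau}f$.
\end{proof}

\subsection{Linearization in divergence form}

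We write $f\equiv g$ when $f-g$ is the spatial gradient of a smooth periodic function, and we set
\[
\NS(v):=\partial_tv+\Div(v\otimes v)+\lap v .
\]
If $\Omega$ is an antisymmetric matrix field, then $\Omega_{kj}\partial_j\partial_kf=0$. Therefore
\begin{equation}\label{e:antisym}
(\Div\Omega)\cdot\nabla f=\Div\big((\nabla f)\,\Omega\big)
\end{equation}
for every vector field $f$. This applies to curls, since $\curl A=\Div A^\times$ with $A^\times_{ij}:=\epsilon_{ijl}A_l$. Identities of this kind are used in \cite{BDLSV} to estimate vector potentials in the gluing step.

Let $\PP=\Id-\nabla\Delta^{-1}\Div$. For a matrix field $Z$ define
\[
\cS^\pm Z:=\Delta^{-1}\big(\nabla u\pm(\nabla u)^T\big),\qquad\text{where }u=\PP\Div Z .
\]
Then $\cS^+Z$ is symmetric and trace-free, $\cS^-Z$ is antisymmetric, and
\begin{equation}\label{e:S}
\Div\cS^\pm Z=\PP\Div Z\equiv\Div Z .
\end{equation}

\begin{lemma}\label{l:linear}
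Let $v$ be a smooth divergence-free field, $Z$ a smooth matrix field and $u=\PP\Div Z$. Then
\begin{equation}\label{e:linear}
\NS(v+u)\equiv\NS(v)+\Div\big(D_vZ+B_vZ+\lap Z+u\otimes u\big),
\end{equation}
where
\[
B_vZ:=\big((\Delta^{-1}\Div\Div Z)\,\Id-Z\big)(\nabla v)^T+(\nabla v)\,\cS^-Z .
\]
Moreover $\|B_vZ\|_{n,\mu}\le C(n,\alpha)\|\nabla v\|_{n,\mu}\|Z\|_{n,\mu}$.
\end{lemma}

\begin{proof}
We have $\NS(v+u)-\NS(v)=D_vu+u\cdot\nabla v+\lap u+\Div(u\otimes u)$, and $\lap u\equiv\Div\lap Z$. Write $u=\Div Z-\nabla\phi$ with $\phi=\Delta^{-1}\Div\Div Z$. Since $\Div v=0$,
\[
D_v\partial_jZ_{ij}=\partial_jD_vZ_{ij}-\partial_k(Z_{ij}\partial_jv_k),\qquad
D_v\partial_i\phi=\partial_iD_v\phi-\partial_k(\phi\,\partial_iv_k).
\]
Hence $D_vu\equiv\Div\big(D_vZ+(\phi\,\Id-Z)(\nabla v)^T\big)$. By \eqref{e:antisym} and \eqref{e:S}, $u\cdot\nabla v=\Div((\nabla v)\cS^-Z)$. This proves \eqref{e:linear}. The bound on $B_v$ follows from Lemma \ref{l:calculus}(i) and (iii).
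\end{proof}

\section{The inductive proposition and proof of Theorem \ref{t:energy}}

\subsection{Inductive proposition}

Fix $\gamma,\beta,K$ as in Theorem \ref{t:energy}, and fix $\sigma\in(\beta,1/3)$. For a small $\eps>0$ and a large $a>1$ set
\[
b=1+\eps,\qquad\alpha=\eps^2,\qquad\lambda_q=a^{b^q},\qquad\delta_q=\lambda_q^{-2\sigma}.
\]
Given a profile $e$, an \emph{approximate solution of level $q$} is a smooth pair $(v_q,R_q)$ on $\T^3\times[0,T]$ with the following properties. The vector field $v_q$ has zero divergence and zero mean. The matrix field $R_q$ need not be symmetric. Both have spatial Fourier support in $\{|k|\le2\lambda_q\}$, and
\begin{gather}
\NS(v_q)\equiv\Div R_q,\label{e:NSR}\\
\|R_q\|_\alpha\le\delta_{q+1}\lambda_q^{-\alpha},\label{e:ind-R}\\
\|\nabla v_q\|_\alpha\le\lambda_q^{1-\sigma},\label{e:ind-Dv}\\
\|v_q\|_\beta\le1-2^{-q},\label{e:ind-v}\\
\delta_{q+1}\le e(t)-\int_{\T^3}|v_q|^2\,dx\le3\delta_{q+1}.\label{e:ind-e}
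\end{gather}

\begin{proposition}\label{p:main}
There are $\eps$ and $a$, depending only on $\gamma,\beta,\sigma,K$, such that the following holds for all $q\ge0$, all $T>0$ and all smooth $e:[0,T]\to\R$ with $|e'|\le K$. From an approximate solution $(v_q,R_q)$ of level $q$ one can construct an approximate solution $(v_{q+1},R_{q+1})$ of level $q+1$ with
\begin{equation}\label{e:increment}
\|v_{q+1}-v_q\|_{C^\beta(\T^3\times[0,T])}\le2^{-q-1}.
\end{equation}
In this construction $v_{q+1}(\cdot,0)$ is determined by $v_q(\cdot,0)$ and $e(0)$.
\end{proposition}

\subsection{Proof of Theorem \ref{t:energy}}

Take $\delta_*=\delta_1$. Then $(v_0,R_0)=(0,0)$ is an approximate solution of level $0$, and we iterate Proposition \ref{p:main}. By \eqref{e:increment}, $v_q$ converges in $C^\beta(\T^3\times[0,T])$ to a field $v$ of norm at most $1$, with zero divergence and zero mean. Since $R_q\to0$ uniformly, we can pass to the limit in \eqref{e:NSR} tested against divergence-free fields, so $v$ is a solution. By \eqref{e:ind-e}, $\int|v|^2\,dx=e$. By induction each $v_q(\cdot,0)$ is determined by $e(0)$, and hence so is $v(\cdot,0)$.\qed

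\section{The convex integration scheme and proof of Proposition \ref{p:main}}

There are three stages. We add a corrector $u$ which localizes the stress, we add Mikado flows $w$ which cancel it, and we truncate the Fourier series of the result.

\subsection{Parameters and notation}

Constants may depend on $\gamma,\beta,\sigma,K,\eps$, but not on $a$, $q$, $T$, $e$ or $(v_q,R_q)$. We write $X\lesssim Y$ if $X\le CY$ for all large $a$, and $X\ll Y$ if $X/Y\to0$ as $a\to\infty$, with the same uniformity. We write
\[
f=O_\mu(X)\qquad\text{if}\qquad\|f\|_{n,\mu}\lesssim X\ \text{ for each fixed }n .
\]
Here the constant and the threshold for $a$ may depend on $n$. Only finitely many $n$ are used in the end. The rules for computing with this notation are those of Lemma \ref{l:calculus}: sizes multiply, a derivative costs $\mu$, the operator $\lap$ costs $\mu^{2\gamma}$, and $\PP$ and $\cS^\pm$ cost nothing. Also, $f=O_\mu(X)$ implies $f=O_\lambda(X)$ for $\lambda\ge\mu$.

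Abbreviate $v=v_q$ and $R=R_q$, and set
\[
\mu=\lambda_q,\qquad\delta=\delta_{q+1},\qquad L=\mu^{1-\sigma},\qquad\tau=\mu^{-\alpha}L^{-1},\qquad\lambda=\lceil\lambda_{q+1}^{1-\alpha}\rceil .
\]
The Mikado flows will have frequency $\lambda$. All new errors will be bounded by
\[
E:=(\tau\delta\mu)^2+\mu^{2\gamma}\tau\delta+\delta^{1/2}\tau^{-1}\lambda^{2\alpha-1}.
\]

\begin{lemma}\label{l:parameters}
If $\eps$ is small enough in terms of $\gamma,\beta,\sigma$, then $\alpha<\min\{\beta,\sigma-\beta\}$ and
\begin{gather}
\mu\le\lambda,\qquad\delta^{1/2}\mu\le L\ll\tau^{-1},\qquad L\delta\ge1,\qquad\lambda^{2\gamma}\lesssim L,\label{e:par1}\\
L+\delta^{1/2}\lambda^{1+\alpha}\ll\lambda_{q+1}^{1-\sigma},\label{e:par2}\\
\lambda_{q+1}^{-1}\lesssim E\ll\delta_{q+2}\lambda_{q+1}^{-\alpha}.\label{e:par3}
\end{gather}
\end{lemma}

\begin{proof}
Up to a factor at most $2$ in $\lambda$, each parameter is a power of $\mu\ge a$. The inequalities \eqref{e:par1} follow from $b(1-\alpha)\ge1$, $\sigma+2\sigma b\le1$ and $\sigma+2\gamma b\le1$, which hold for small $\eps$. For \eqref{e:par2} use $b>1$ and $\lambda^{1+\alpha}\lesssim\lambda_{q+1}^{1-\alpha^2}$. The lower bound on $E$ holds because $\delta^{1/2}\tau^{-1}\ge L\delta\ge1$. Finally, divide the three terms of $E$ by $\delta_{q+2}\lambda_{q+1}^{-\alpha}=\mu^{-2\sigma b^2-\alpha b}$. The resulting exponents of $\mu$ are
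\begin{align*}
2(\sigma-\alpha-2\sigma b)+2\sigma b^2+\alpha b&=-\eps^2(1-2\sigma-\eps),\\
2\gamma+\sigma-1-\alpha-2\sigma b+2\sigma b^2+\alpha b&=-(1-2\gamma-\sigma)+O(\eps),\\
-\sigma b+1-\sigma+\alpha-b(1-\alpha)(1-2\alpha)+2\sigma b^2+\alpha b&=-\eps(1-3\sigma)+O(\eps^2).
\end{align*}
Since $\gamma<\sigma<1/3$, all three are negative for small $\eps$.
\end{proof}

We fix such an $\eps$. The inductive estimates and Bernstein's inequality, Lemma \ref{l:calculus}(iv), give
\begin{equation}\label{e:start}
v=O_\mu(1),\qquad\nabla v=O_\mu(L),\qquad R=O_\mu(\delta\mu^{-\alpha}).
\end{equation}

\subsection{Damping step}

Fix a smooth $1$-periodic function $g$ which vanishes near the integers and satisfies $\int_0^1g^2=1$. Set
\[
\eta(x,t):=g(t/\tau-\sin x_1).
\]
The shift by $\sin x_1$ leaves room to add energy at every time. Indeed,
\begin{equation}\label{e:eta}
\int_{\T^3}\eta^2\,dx=\frac1\pi\int_{-1}^1\frac{g^2(t/\tau-s)}{\sqrt{1-s^2}}\,ds\ge\frac2\pi .
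\end{equation}

\begin{proposition}\label{p:z}
The linear problem
\begin{equation}\label{e:z}
D_vz+\tau^{-1}\eta^2z=-\cS^+(R+B_vz),\qquad z(\cdot,0)=0,
\end{equation}
has a smooth, symmetric, trace-free solution on $\T^3\times[0,T]$, and
\begin{equation}\label{e:z-est}
z=O_\mu(\tau\delta\mu^{-\alpha}),\qquad D_vz=O_\mu(\delta).
\end{equation}
\end{proposition}

\begin{proof}
The operator $z\mapsto\tau^{-1}\eta^2z+\cS^+B_vz$ is bounded on every $C^{n+\alpha}(\T^3)$ and preserves symmetric trace-free fields. So the Picard iteration for \eqref{e:z}, integrated along the trajectories of $v$, converges in each of these spaces, uniformly on $[0,T]$, to a symmetric trace-free solution. Smoothness in time follows from the equation.

For the estimates we use an integrating factor. Let $H$ be a primitive of $g^2-1$, which is periodic, and let $m=\exp H(t/\tau-\sin x_1)$. Then $m$, $m^{-1}$ and $\nabla m$ are $O_\mu(1)$, and $\partial_tm=\tau^{-1}(\eta^2-1)m$. Hence
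\[
D_v(mz)+\tau^{-1}mz=(v\cdot\nabla m)z-m\,\cS^+(R+B_vz).
\]
Since $\tau L\ll1$, Lemma \ref{l:transport} applies. Together with \eqref{e:start} and the bound on $B_v$, it gives
\[
\|z\|_{n,\mu}\lesssim\|mz\|_{n,\mu}\lesssim\tau\delta\mu^{-\alpha}+\tau L\|z\|_{n,\mu}.
\]
Absorbing the last term proves the first estimate. The second is then read off from \eqref{e:z}.
\end{proof}

Define $u:=\PP\Div z$ and $\bar v:=v+u$. By \eqref{e:NSR}, Lemma \ref{l:linear}, \eqref{e:S} and \eqref{e:z},
\begin{equation}\label{e:vbar-eq}
\NS(\bar v)\equiv\Div\big(-\tau^{-1}\eta^2z+R'\big),\qquad R':=u\otimes u+\lap z .
\end{equation}
We have $u=O_\mu(\tau\delta\mu)$, and $\tau\delta\mu\le\tau L\delta^{1/2}\ll\delta^{1/2}$ by \eqref{e:par1}. Using also $D_{\bar v}z=D_vz+u\cdot\nabla z$, we obtain
\begin{equation}\label{e:vbar-est}
R'=O_\mu(E),\quad u=O_\mu(\delta^{1/2}),\quad\bar v=O_\mu(1),\quad\nabla\bar v=O_\mu(L),\quad D_{\bar v}z=O_\mu(\delta).
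\end{equation}

The energy still to be added is encoded in the function
\begin{equation}\label{e:rho}
\rho(t):=\frac{e(t)-2\delta_{q+2}-\int_{\T^3}|\bar v|^2\,dx}{3\int_{\T^3}\eta^2\,dx}.
\end{equation}

\begin{lemma}\label{l:rho}
We have $\delta\lesssim\rho\lesssim\delta$ and $|\rho'|\lesssim\tau^{-1}\delta$.
\end{lemma}

\begin{proof}
Since $\int v\cdot u=-\int\nabla v:z$,
\[
\Big|\int_{\T^3}\big(|\bar v|^2-|v|^2\big)\,dx\Big|\lesssim L\tau\delta+(\tau\delta\mu)^2\ll\delta .
\]
Also $\delta_{q+2}\ll\delta$. By \eqref{e:ind-e} the numerator in \eqref{e:rho} thus lies in $[\delta/2,4\delta]$, and the first claim follows from \eqref{e:eta}.

By \eqref{e:ind-v} and interpolation, $\|\bar v\|_\beta\lesssim1+\delta^{1/2}\mu^\beta\lesssim1$. Testing \eqref{e:vbar-eq} with $\bar v$ and using \eqref{e:dissipation}, we find
\[
\Big|\frac d{dt}\int_{\T^3}|\bar v|^2\,dx\Big|\lesssim\|\nabla\bar v\|_0\big(\tau^{-1}\|z\|_0+\|R'\|_0\big)+\|\bar v\|_\beta^2\lesssim L\delta+1 .
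\]
Since $|e'|\le K$ and $1\le L\delta\le\tau^{-1}\delta$, the derivative of the numerator is bounded by $C\tau^{-1}\delta$. That of the denominator is bounded by $C\tau^{-1}$. This gives the second claim.
\end{proof}

\subsection{Perturbation by Mikado flows}

We recall the construction of \cite{DaSz}. Let $\Xi$ consist of the six vectors $(1,\pm1,0)$, $(1,0,\pm1)$, $(0,1,\pm1)$. The matrices $\xi\otimes\xi$ form a basis of the symmetric matrices, and their sum is $4\,\Id$. So there are linear functionals $c_\xi$ such that
\begin{equation}\label{e:geometric}
M=\sum_{\xi\in\Xi}c_\xi(M)\,\xi\otimes\xi\quad\text{for symmetric }M,\qquad c_\xi(\Id)=\tfrac14 .
\end{equation}
For $\xi\ne\xi'$, the circles $p_\xi+\R\xi$ and $p_{\xi'}+\R\xi'$ in $\T^3$ can meet only if $(p_\xi-p_{\xi'})\cdot(\xi\times\xi')\in2\pi\Z$. Generic points $p_\xi$ therefore give six disjoint circles. In thin tubes around them we fix functions $\psi_\xi\in C^\infty(\T^3)$ with disjoint supports and
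\[
\xi\cdot\nabla\psi_\xi=0,\qquad\int_{\T^3}\psi_\xi=0,\qquad\int_{\T^3}\psi_\xi^2=1 .
\]
The fields $\psi_\xi\xi$ and $(\psi_\xi^2-1)\xi$ have zero divergence and zero mean. Hence there are smooth periodic $V_\xi$ and $W_\xi$ with
\[
\curl V_\xi=\psi_\xi\,\xi,\qquad\curl W_\xi=(\psi_\xi^2-1)\,\xi .
\]

Next we transport these fields by $\bar v$. For $i\in\Z$ let $\eta_i:=(g\mathbf 1_{[i,i+1]})(t/\tau-\sin x_1)$, and discard the indices for which $\eta_i$ vanishes on $\T^3\times[0,T]$. The $\eta_i$ are smooth, have disjoint supports and satisfy $\sum_i\eta_i^2=\eta^2$. The time support of $\eta_i$ is a compact subset of $((i-1)\tau,(i+2)\tau)$, so at each time at most three of them are non-zero. On $J_i:=[(i-1)\tau,(i+2)\tau]\cap[0,T]$ define $\Phi_i$ by
\[
D_{\bar v}\Phi_i=0,\qquad\Phi_i(x,\min J_i)=x .
\]
Each $\Phi_i(\cdot,t)$ is a volume-preserving diffeomorphism of $\T^3$. Estimates involving $\Phi_i$ are understood on $J_i$, and products containing $\eta_i$ are extended by zero. Since $D_{\bar v}\nabla\Phi_i=-\nabla\Phi_i\nabla\bar v$, Lemma \ref{l:transport} gives $\|\nabla\Phi_i-\Id\|_{n,\mu}\lesssim\tau L(1+\|\nabla\Phi_i-\Id\|_{n,\mu})$. Therefore
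\begin{equation}\label{e:Phi}
\nabla\Phi_i=\Id+O_\mu(\mu^{-\alpha}),\qquad D_{\bar v}\nabla\Phi_i=O_\mu(L).
\end{equation}
For a fixed $F\in C^\infty(\T^3)$, the function $F(\lambda\Phi_i)$ is periodic because $\lambda$ is an integer. The chain rule and $\mu\le\lambda$ give $\|\partial^\theta(F(\lambda\Phi_i))\|_0\lesssim\lambda^{|\theta|}$. By interpolation and the definition of $\Phi_i$,
\begin{equation}\label{e:fast}
F(\lambda\Phi_i)=O_\lambda(\lambda^\alpha),\qquad D_{\bar v}\big(F(\lambda\Phi_i)\big)=0 .
\end{equation}

Define the transported directions and potentials
\[
\zeta_{i\xi}:=(\nabla\Phi_i)^{-1}\xi,\qquad V_{i\xi}:=\lambda^{-1}(\nabla\Phi_i)^TV_\xi(\lambda\Phi_i),\qquad W_{i\xi}:=\lambda^{-1}(\nabla\Phi_i)^TW_\xi(\lambda\Phi_i).
\]
They satisfy
\begin{equation}\label{e:pullback}
\curl V_{i\xi}=\psi_\xi(\lambda\Phi_i)\,\zeta_{i\xi},\qquad\curl W_{i\xi}=\big(\psi_\xi^2(\lambda\Phi_i)-1\big)\zeta_{i\xi}.
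\end{equation}
Indeed, the curl of $\lambda^{-1}\sum_lV^l(\lambda\Phi)\nabla\Phi^l$ is $\sum_{j,l}(\partial_jV^l)(\lambda\Phi)\,\nabla\Phi^j\times\nabla\Phi^l$. When $\det\nabla\Phi=1$, the columns of $(\nabla\Phi)^{-1}$ are $\nabla\Phi^2\times\nabla\Phi^3$ and its cyclic permutations, so this sum equals $(\nabla\Phi)^{-1}(\curl V)(\lambda\Phi)$. By \eqref{e:Phi} and \eqref{e:fast},
\begin{equation}\label{e:VW}
\zeta_{i\xi}=O_\mu(1),\qquad V_{i\xi},\,W_{i\xi}=O_\lambda(\lambda^{\alpha-1}),\qquad D_{\bar v}V_{i\xi}=O_\lambda(L\lambda^{\alpha-1}).
\end{equation}

The amplitudes are
\[
h_{i\xi}:=\eta_i\,\rho^{1/2}\,c_\xi(M_i)^{1/2},\qquad M_i:=\nabla\Phi_i\Big(\Id+\frac z{\tau\rho}\Big)(\nabla\Phi_i)^T .
\]
By \eqref{e:z-est}, \eqref{e:vbar-est}, \eqref{e:Phi} and Lemma \ref{l:rho}, we have $M_i=\Id+O_\mu(\mu^{-\alpha})$ and $D_{\bar v}M_i=O_\mu(\tau^{-1})$. In particular $c_\xi(M_i)\in[1/8,1/2]$ for large $a$, so $h_{i\xi}$ is smooth. Since $\eta_i=O_\mu(1)$ and $D_{\bar v}\eta_i=O_\mu(\tau^{-1})$, it follows that
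\begin{equation}\label{e:h}
h_{i\xi}=O_\mu(\delta^{1/2}),\qquad D_{\bar v}h_{i\xi}=O_\mu(\tau^{-1}\delta^{1/2}).
\end{equation}

We can now define the perturbation and the perturbed field:
\[
A:=\sum_{i,\xi}h_{i\xi}V_{i\xi},\qquad w:=\curl A,\qquad\tilde v:=\bar v+w .
\]
By \eqref{e:pullback}, $w=w_o+w_c$ with
\[
w_o=\sum_{i,\xi}h_{i\xi}\,\psi_\xi(\lambda\Phi_i)\,\zeta_{i\xi},\qquad w_c=\sum_{i,\xi}\nabla h_{i\xi}\times V_{i\xi}.
\]
From \eqref{e:fast}, \eqref{e:VW} and \eqref{e:h} we get
\begin{equation}\label{e:w}
\begin{aligned}
A&=O_\lambda(\delta^{1/2}\lambda^{\alpha-1}),&\qquad D_{\bar v}A&=O_\lambda(\tau^{-1}\delta^{1/2}\lambda^{\alpha-1}),\\
w,\,w_o&=O_\lambda(\delta^{1/2}\lambda^\alpha),&w_c&=O_\lambda(\delta^{1/2}\mu\lambda^{\alpha-1}).
\end{aligned}
\end{equation}
The terms of $w_o$ have disjoint supports. Moreover $\sum_\xi h_{i\xi}^2\,\zeta_{i\xi}\otimes\zeta_{i\xi}=\eta_i^2(\rho\,\Id+\tau^{-1}z)$ by \eqref{e:geometric}. Writing $\psi_\xi^2=1+(\psi_\xi^2-1)$ and using \eqref{e:pullback}, we arrive at
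\begin{equation}\label{e:square}
w_o\otimes w_o=\eta^2\rho\,\Id+\tau^{-1}\eta^2z+\sum_{i,\xi}f_{i\xi}\otimes\curl W_{i\xi},\qquad f_{i\xi}:=h_{i\xi}^2\zeta_{i\xi}=O_\mu(\delta).
\end{equation}

\subsection{The new Reynolds stress and the energy}

\begin{proposition}\label{p:stress}
There is a smooth matrix field $\tilde R=O_\lambda(E)$ with $\NS(\tilde v)\equiv\Div\tilde R$. Moreover,
\begin{equation}\label{e:new-energy}
\Big|e(t)-2\delta_{q+2}-\int_{\T^3}|\tilde v|^2\,dx\Big|\lesssim E .
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma \ref{l:linear} to $\bar v$ and $Z=A^\times$, for which $\PP\Div Z=w$, and insert \eqref{e:vbar-eq} and \eqref{e:square}. The two terms $\pm\tau^{-1}\eta^2z$ cancel, and $\Div(\eta^2\rho\,\Id)$ is a gradient. By \eqref{e:antisym}, $\Div(f\otimes\curl W)=(\curl W)\cdot\nabla f=\Div((\nabla f)W^\times)$. Hence $\NS(\tilde v)\equiv\Div\tilde R$ with
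\[
\tilde R:=R'+\big(D_{\bar v}+B_{\bar v}+\lap\big)A^\times+\big(w_o\otimes w_c+w_c\otimes w\big)+\sum_{i,\xi}(\nabla f_{i\xi})W_{i\xi}^\times .
\]
The first term is $O_\lambda(E)$ by \eqref{e:vbar-est}. By \eqref{e:w}, the second is
\[
O_\lambda\big((\tau^{-1}+L+\lambda^{2\gamma})\,\delta^{1/2}\lambda^{\alpha-1}\big).
\]
By \eqref{e:VW}, \eqref{e:w} and \eqref{e:square}, the last two are $O_\lambda(\delta\mu\lambda^{2\alpha-1})$. Now \eqref{e:par1} gives $L+\lambda^{2\gamma}+\delta^{1/2}\mu\lesssim\tau^{-1}$, so $\tilde R=O_\lambda(E)$.

For the energy, take the trace of \eqref{e:square}, recall that $z$ is trace-free, and integrate the curls by parts:
\[
\int|\tilde v|^2=\int|\bar v|^2+3\rho\int\eta^2+2\int A\cdot\curl\bar v+\int w_c\cdot(w_o+w)+\sum_{i,\xi}\int W_{i\xi}\cdot\curl f_{i\xi}.
\]
By \eqref{e:rho} the first two terms on the right add up to $e-2\delta_{q+2}$. The others are bounded by a constant times $L\delta^{1/2}\lambda^{\alpha-1}+\delta\mu\lambda^{2\alpha-1}\lesssim E$.
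\end{proof}

\subsection{Truncation and conclusion}

Let $\Pi$ be the projection onto the Fourier modes $|k|\le\lambda_{q+1}$, and define
\[
v_{q+1}:=\Pi\tilde v,\qquad R_{q+1}:=\Pi\tilde R+\Pi\tilde v\otimes\Pi\tilde v-\Pi(\tilde v\otimes\tilde v).
\]
Both have Fourier support in $\{|k|\le2\lambda_{q+1}\}$, and $v_{q+1}$ has zero divergence and zero mean. Applying $\Pi$ to $\NS(\tilde v)\equiv\Div\tilde R$ gives \eqref{e:NSR} at level $q+1$.

The truncation has a negligible effect, because $\lambda$ is smaller than $\lambda_{q+1}$ by a power. Indeed, let $f=O_\lambda(1)$ and $n=\lceil6/\alpha\rceil$. Then $|\hat f(k)|\lesssim\lambda^n|k|^{-n}$, and so
\[
\sup_t\|f-\Pi f\|_{C^2(\T^3)}\lesssim\lambda^n\sum_{|k|>\lambda_{q+1}}|k|^{2-n}\lesssim\lambda_{q+1}^{5-\alpha n}\le\lambda_{q+1}^{-1}.
\]
Since $\delta^{1/2}\lambda^\alpha\lesssim\lambda_{q+1}^{\alpha-\sigma}\le1$, this applies to $\tilde v$, $\tilde v\otimes\tilde v$ and $\tilde R$. Thus
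\begin{equation}\label{e:truncation}
\|v_{q+1}-\tilde v\|_\alpha+\|\nabla(v_{q+1}-\tilde v)\|_\alpha+\|R_{q+1}-\tilde R\|_\alpha\lesssim\lambda_{q+1}^{-1}\lesssim E .
\end{equation}
Combining this with Proposition \ref{p:stress}, \eqref{e:vbar-est}, \eqref{e:w} and Lemma \ref{l:parameters}, we obtain
\begin{gather*}
\|R_{q+1}\|_\alpha+\Big|e-2\delta_{q+2}-\int_{\T^3}|v_{q+1}|^2\,dx\Big|\lesssim E\ll\delta_{q+2}\lambda_{q+1}^{-\alpha},\\
\|\nabla v_{q+1}\|_\alpha\lesssim L+\delta^{1/2}\lambda^{1+\alpha}\ll\lambda_{q+1}^{1-\sigma}.
\end{gather*}
For large $a$ these imply \eqref{e:ind-R}, \eqref{e:ind-Dv} and \eqref{e:ind-e} at level $q+1$.

Now let $d=v_{q+1}-v_q$. By \eqref{e:vbar-est}, \eqref{e:w} and \eqref{e:truncation}, $\|d\|_\alpha\lesssim\lambda_{q+1}^{\alpha-\sigma}$. In particular $\|v_{q+1}\|_\alpha\lesssim1$. For $j=q,q+1$, equation \eqref{e:NSR} reads
\[
\partial_tv_j=\PP(\Div R_j-v_j\cdot\nabla v_j)-\lap v_j ,
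\]
and Lemma \ref{l:calculus} gives $\|\partial_tv_j\|_\alpha\lesssim\lambda_j\delta_{j+1}+\lambda_j^{1-\sigma}+\lambda_j^{2\gamma}\lesssim\lambda_j^{1-\sigma}$. So $\|\nabla_{x,t}d\|_0\lesssim\lambda_{q+1}^{1-\sigma}$, and
\[
\|d\|_{C^\beta(\T^3\times[0,T])}\lesssim\|d\|_0+\|d\|_0^{1-\beta}\|\nabla_{x,t}d\|_0^\beta\lesssim\lambda_{q+1}^{\alpha+\beta-\sigma}\ll2^{-q-1}.
\]
In the last step we used $\alpha+\beta<\sigma$ and $\lambda_{q+1}\ge a^{1+\eps(q+1)}$. This proves \eqref{e:increment}, and with it \eqref{e:ind-v} at level $q+1$.

It remains to look at the initial time. Since $z(\cdot,0)=0$, we have $\bar v(\cdot,0)=v_q(\cdot,0)$, so $\rho(0)$ is determined by $v_q(\cdot,0)$ and $e(0)$. Also $\Phi_i(x,0)=x$ whenever $0\in J_i$. Therefore
\[
v_{q+1}(\cdot,0)=\Pi\Big[v_q(\cdot,0)+\frac{\rho(0)^{1/2}}{2\lambda}\curl\Big(\eta(\cdot,0)\sum_{\xi\in\Xi}V_\xi(\lambda\,\cdot)\Big)\Big]
\]
is determined by $v_q(\cdot,0)$ and $e(0)$ as well. This completes the proof of Proposition \ref{p:main}.\qed

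\appendix

\section{Estimates in H\"older spaces and the fractional Laplacian}\label{s:appendix}

\begin{lemma}\label{l:calculus}
Let $0<\alpha<1$, $n\ge0$ and $\mu\ge1$. The following hold for smooth functions, with constants independent of $\mu$.
\begin{itemize}
\item[(i)] $\|fg\|_{n,\mu}\le C\|f\|_{n,\mu}\|g\|_{n,\mu}$ and $\|\nabla f\|_{n,\mu}\le C\mu\|f\|_{n+1,\mu}$.
\item[(ii)] If $f$ takes values in a compact interval $I$ and $F$ is smooth near $I$, then $\|F(f)\|_{n,\mu}\le C(F,I,n)(1+\|f\|_{n,\mu})^{n+1}$.
\item[(iii)] The operators $\partial_i\partial_j\Delta^{-1}$, and hence $\PP$ and $\cS^\pm$, are bounded for $\|\cdot\|_{n,\mu}$.
\item[(iv)] If $f$ has Fourier support in $\{|k|\le2\mu\}$, then $\|f\|_{n,\mu}\le C\|f\|_\alpha$.
\item[(v)] If $0<\gamma<1/2$, then $\|\lap f\|_{n,\mu}\le C\mu^{2\gamma}\|f\|_{n+1,\mu}$.
\end{itemize}
Moreover, for $0<\gamma<\beta<1$ and $f\in C^\beta(\T^3)$,
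\begin{equation}\label{e:dissipation}
\|\hlap f\|_0\le C(\beta,\gamma)\|f\|_\beta .
\end{equation}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from the Leibniz and chain rules, since $C^\alpha$ is an algebra. Part (iii) is the classical Schauder estimate $\|\partial_i\partial_j\Delta^{-1}f\|_\alpha\le C(\alpha)\|f\|_\alpha$ (see \cite{CZ}), applied to each $\partial^\theta f$. For (iv), view $f$ as a periodic function on $\R^3$ and write $f=f*\mu^3\chi(\mu\,\cdot)$, where $\chi$ is a Schwartz function with $\hat\chi=1$ on the ball of radius $2$. Then let the derivatives fall on the kernel.

For $0<s<1/2$ and $f$ H\"older continuous with exponent larger than $2s$, we have
\[
(-\Delta)^sf(x)=c_s\int_{\R^3}\frac{f(x)-f(x+y)}{|y|^{3+2s}}\,dy ,
\]
as one sees by comparing Fourier coefficients. With $s=\gamma$, part (v) follows from the bound $\|f-f(\cdot+y)\|_{n,\mu}\le C\min\{1,\mu|y|\}\|f\|_{n+1,\mu}$. With $s=\gamma/2$, estimate \eqref{e:dissipation} follows from $|f(x)-f(x+y)|\le2\min\{1,|y|^\beta\}\|f\|_\beta$.
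\end{proof}

\end{document}
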